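# Monotonicity without Uniformity: An Equivalence Result for Multidimensional Unobserved Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper extends the equivalence between monotonicity and threshold crossing (Vytlacil, 2002) to multidimensional unobserved heterogeneity. We call selection monotone if any two instrument values are joined by a path along which nobody changes treatment twice. Different individuals may change in opposite directions. In a smooth nonseparable selection model with at least three dimensions of heterogeneity, monotonicity holds locally if and only if selection locally follows a linear random coefficient model in a common transformation of the instruments. The transformation is essentially unique, and global monotonicity gives a global representation under an overlap condition. With two dimensions of heterogeneity the equivalence is false. If a second choice is observed for each individual, monotonicity can be verified from the data. When one instrument also has a known sign, marginal treatment effects are point identified for everyone who responds to the instruments, without large support. This gives closed-form sharp bounds on policy relevant treatment effects.

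**Keywords:** Multidimensional unobserved heterogeneity, instrumental variables, monotonicity, random coefficients, marginal treatment effects

## 1 Introduction

The analysis of policy relevant treatment effects (PRTEs) with instrumental variables rests on an equivalence. Vytlacil (2002) shows that the monotonicity condition of Imbens and Angrist (1994) holds exactly when treatment follows a threshold-crossing rule with a scalar unobservable. The latent index used by Heckman and Vytlacil (2005) and Mogstad, Santos, and Torgovitsky (2018) is therefore a consequence of an assumption on behavior.

Heckman and Vytlacil (2005, Section 6) point out that this assumption is really one of *uniformity*: a change in the instruments must move everybody in the same direction. Their benchmark alternative is the linear random coefficient model. That model allows two-way flows, but its linearity appears to be an arbitrary functional form. Ura and Zhang (2024) avoid functional forms by leaving selection unrestricted. For the usual target parameters, the dimension of the unobservable then plays no role in their bounds. To our knowledge, no counterpart of Vytlacil's theorem derives a multidimensional index from a monotonicity condition on potential treatments.

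This paper provides one. We keep monotonicity and drop uniformity. Specifically, we require that the instruments can be moved continuously from any value to any other so that no individual switches treatment more than once. The path is unknown, need not be unique, and need not be differentiable. Net utility is an unknown smooth function of the instruments and of any finite number of unobservables. Our main result is that, with three or more dimensions of heterogeneity, this condition forces a linear random coefficient model.

The result has three features. First, the linear structure is derived. The theorem constructs one transformation of the instruments that straightens the indifference surfaces of all individuals at once. Second, what matters is the dimension of the heterogeneity and not the number of instruments. Three dimensions suffice however many instruments there are, whereas two do not. Third, monotonicity is a property of the rates at which choices at two instrument values disagree. These rates take over the role that the propensity score plays under uniformity.

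The third feature leads to an identification result. Suppose that we also observe each individual's choice at a second instrument value, and that one instrument encourages everyone. We show that the joint distribution of each potential outcome and the entire response function is then point identified among those who respond to the instruments. The support of the instruments may be bounded. The second choice is a real data requirement. We show that it cannot be dropped, and we do not claim to narrow bounds based on a single choice.

Section 1.1 reviews earlier work. Section 2 describes the model and the monotonicity condition. Section 3 states the equivalence results, and Section 4 states the identification results. Section 5 gives two illustrations, and Section 6 concludes. The Appendix contains the remaining proofs.

### 1.1 Related Literature

One literature weakens classical monotonicity. Small et al. (2017) impose it in a stochastic sense. Mogstad, Torgovitsky, and Walters (2021) and Goff (2024) impose it one instrument at a time. Klein (2010) and Sigstad (2024) study how marginal treatment effect (MTE) analysis behaves when it fails. Our condition imposes no common direction on any comparison of instrument values.

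A second literature starts from a multidimensional selection equation. Gautier and Kitamura (2013) identify the distribution of random coefficients. Gautier and Hoderlein (2011) identify treatment effects conditional on those coefficients, allowing certain unknown transformations of the instruments. Lee and Salanié (2018) study combinations of threshold rules. Ura and Zhang (2024, Conditions 3 and 4) use such models as shape restrictions. These papers assume the form of the selection equation, whereas we characterize it. Our condition is related to the intermediate preferences of Grandmont (1978), who takes as given the linear space in which intermediacy is defined.

Joint choices have been used before. Kolesár, Montiel Olea, and Roth (2025) tighten policy bounds using disagreement rates calibrated from panels of judges. Méango and Girsberger (2023) identify willingness to pay from two stated choice probabilities per person.

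The closest mathematical results concern projective flatness. Theorems of the "axiom of planes" type say that a space with sufficiently many totally geodesic surfaces can be straightened, with dimension two as the exception (Busemann, 1955). Guo et al. (2026, Theorem 1.33) prove such a theorem for smooth systems of paths defined on a cone of directions. We borrow the third-derivative criterion of Douglas (1928) and the curvature criterion of Weyl (1921). Our disagreement rate is a metric of the kind that Busemann (1976) uses for Hilbert's fourth problem. Our setting differs in two ways. No smooth system of paths is given. Also, the normals of the available hypersurfaces may fill only a two-dimensional set of directions, whatever the ambient dimension.

## 2 Model Setup and Target Parameters

Let $D\in\{0,1\}$ be the treatment, and let $Y=DY_1+(1-D)Y_0$, where the potential outcomes lie in a bounded interval $[y^L,y^U]$. There are $J$ instruments, $Z\in\mathcal Z\subseteq\mathbb R^J$. Covariates are held fixed throughout. The potential treatments are
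$$D_z=1\{\nu(z,V)>0\},\qquad D=D_Z,$$
where the net utility $\nu$ is unknown and the type $V\in\mathcal V\subseteq\mathbb R^M$ is unobserved. The number $M$ is unrestricted.

**Assumption 1.**

(i) $\mathcal Z$ is open and convex, $\mathcal V$ is open, $V$ has a strictly positive density on $\mathcal V$, and $\nu$ is infinitely differentiable.

(ii) $Z$ is independent of $(Y_0,Y_1,V)$.

We write
$$S_v=\{z:\nu(z,v)=0\},\qquad H_z=\{v:\nu(z,v)=0\}$$
for the indifference set of type $v$ and the set of types who are marginal at $z$. A type is *responsive* if $S_v\ne\emptyset$. Every other type is an always-taker or a never-taker. The gradients of $\nu$ are denoted by $\nu_z$ and $\nu_v$.

**Assumption 2.** For every $z\in\mathcal Z$:

(i) $H_z$ is nonempty, and $\nu_z(z,v)\neq0$ and $\nu_v(z,v)\ne0$ for all $v\in H_z$.

(ii) For each $x\in\mathbb R^J\setminus\{0\}$, the set $\{v\in H_z:\nu_z(z,v)\cdot x=0\}$ has empty interior in $H_z$.

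Part (i) makes $S_v$ and $H_z$ smooth hypersurfaces. Part (ii) is a relevance condition: no combination of the instruments is ignored by an open set of marginal types. If the instruments act only through a vector of lower dimension, $Z$ should be read as that vector.

The unit vector $n(z,v)=\nu_z(z,v)/|\nu_z(z,v)|$ records the marginal rates of substitution between the instruments. We define the *dimension of unobserved heterogeneity* as
$$K=\min_{(z,v):\ \nu(z,v)=0}\ \operatorname{rank}\frac{\partial(\nu,n)}{\partial v}(z,v).$$
Then $1\le K\le\min\{J,M\}$. One dimension comes from the level of net utility, and the others come from the rates of substitution. Unlike $M$, the number $K$ does not change when irrelevant unobservables are added. The threshold-crossing model, with the propensity score as the instrument, has $J=K=1$. The model $\nu=z_J-v_J+\sum_{j<J}v_jz_j$ has $K=J$. If its slopes are instead nonlinear functions of two factors, then $K$ can equal three for any $J\ge3$.

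Let $T=(D_z)_{z\in\mathcal Z}$ be the *response function*. The set $\{z:D_z=1\}$ is the interior of its closure, so $T$ is determined by its values on a countable dense set. We regard it as a random element in this way. The target parameters are
$$\theta=\mathbb E[\omega_0(T)Y_0+\omega_1(T)Y_1],\tag{1}$$
where the weights $\omega_d$ are bounded and known or identified.

Examples are the average treatment effect (ATE), the effects on the treated and the untreated, and the effect of changing the distribution of $Z$. The effects on compliers and on defiers between two instrument values are also covered. The parameters of Ura and Zhang (2024) with weights $\omega^\star_{dd'}(z)$ correspond to
$$\omega_d(T)=\int[(1-D_z)\omega^\star_{d0}(z)+D_z\omega^\star_{d1}(z)]\,dF_Z(z).$$
The MTE in this setting is $\mathbb E[Y_1-Y_0\mid T]$.

### 2.1 Monotonicity without Uniformity

A continuous path $\gamma:[0,1]\to\mathcal Z$ is *monotone* if
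$$\mathbb P\big(D_{\gamma(t_1)}=D_{\gamma(t_3)}\ne D_{\gamma(t_2)}\big)=0\qquad\text{for all }t_1<t_2<t_3.$$

**Condition 1 (Local Monotonicity).** Every point of $\mathcal Z$ has a neighborhood in which any two points are joined by a monotone path in $\mathcal Z$.

**Condition 2 (Monotonicity).** Any two points of $\mathcal Z$ are joined by a monotone path.

Condition 2 says that any policy change can be phased in without anybody reversing a decision. Compliers and defiers are both allowed. The condition does not depend on how the instruments are measured, and the paths need not be straight.

For example, let $z_J$ be a subsidy and let $z_{-J}$ be the attributes of a program. Suppose that individuals have ideal points:
$$\nu(z,v)=z_J-v_J-|z_{-J}-v_{-J}|^2.$$
Along a straight line an individual may enter treatment and then leave it. Nevertheless Condition 2 holds, because $\nu$ is affine in $(z_{-J},\,z_J-|z_{-J}|^2)$.

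Define the *disagreement rate* $\rho(z,z')=\mathbb P(D_z\ne D_{z'})$. It satisfies the triangle inequality, and it is continuous because each $H_z$ has probability zero.

**Lemma 1.** *A continuous path $\gamma$ is monotone if and only if, for all $t_1<t_2<t_3$,*
$$\rho(\gamma(t_1),\gamma(t_2))+\rho(\gamma(t_2),\gamma(t_3))=\rho(\gamma(t_1),\gamma(t_3)).$$

*Proof.* For $a,b,c\in\{0,1\}$, we have $|a-b|+|b-c|-|a-c|=2\cdot1\{a=c\ne b\}$. Take expectations. ∎

Under uniformity, $\rho(z,z')=|p(z)-p(z')|$, where $p(z)=\mathbb P(D_z=1)$. The monotone paths are then those along which the propensity score is monotone.

## 3 Equivalence Analysis

We call a smooth map $\varphi:\mathcal Z\to\mathbb R^{J+1}$ an *index* if the square matrix $(\varphi,\partial_1\varphi,\dots,\partial_J\varphi)$ is invertible everywhere. The leading case is $\varphi=(1,\psi)$, where $\psi$ is a change of coordinates. Every index has this form near any given point, after a linear transformation and division by a positive function.

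### 3.1 Local Equivalence

**Theorem 1.** *Suppose Assumptions 1 and 2 hold and $K\ge3$. The following statements are equivalent.*

*(a) Condition 1 holds.*

*(b) There is an index $\varphi$ such that every point of $\mathcal Z$ has a neighborhood $N$ and a measurable map $\beta_N:\mathcal V\to\mathbb R^{J+1}$ with*
$$\operatorname{sign}\nu(z,v)=\operatorname{sign}\big(\beta_N(v)\cdot\varphi(z)\big)\qquad\text{for all }z\in N,\ v\in\mathcal V.\tag{2}$$

*The index is unique up to an invertible linear transformation and multiplication by a positive function.*

In the coordinates $\psi$, Eq. (2) gives
$$D_z=1\{\beta_0+\beta_1\psi_1(z)+\dots+\beta_J\psi_J(z)>0\},$$
where $(Y_0,Y_1,\beta)$ is independent of $Z$. This is the random coefficient model, with one coefficient per instrument. The content of the theorem is that the same $\psi$ works for all types.

The proof has three steps. First, a monotone path between two nearby points must stay in the indifference surface of every type who is indifferent at both. Hence surfaces that share a suitable tangent direction must bend in the same way along it. Second, when $K\ge3$, these restrictions overlap enough to force all the surfaces to be totally geodesic for one affine connection. Third, the same overlap forces that connection to be projectively flat. The index is then a basis of solutions to a linear differential equation.

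### 3.2 Global Representation

The index in Theorem 1 is defined on all of $\mathcal Z$, but the coefficients may depend on the neighborhood. Condition 2 gives each responsive type a single coefficient vector. To describe choices far from the margin, we also use a support condition.

**Condition 3 (Overlap).** For every responsive $v$ and every $z\notin S_v$, there are a point $z'\in S_v$ and types $u_1,\dots,u_{J-1}\in H_z\cap H_{z'}$ such that:

(i) the vectors $\nu_z(z,u_1),\dots,\nu_z(z,u_{J-1})$ are linearly independent;

(ii) for each $i$, the vectors $\nu_v(z,u_i)$ and $\nu_v(z',u_i)$ are linearly independent.

Condition 3 asks that the indifference surfaces of enough other types connect $z$ to the margin of $v$. Appendix B shows that it holds whenever $\nu$ is affine in $z$, $\mathcal Z=\mathbb R^J$, and $K\geq2$.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold and $K\ge3$.*

*(i) Under Condition 2, each responsive type has a unit vector $\beta(v)$ such that $S_v$ is a connected component of $\{z:\beta(v)\cdot\varphi(z)=0\}$. The functions $\nu(\cdot,v)$ and $\beta(v)\cdot\varphi$ have the same sign near $S_v$.*

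*(ii) Under Conditions 2 and 3, every responsive type satisfies*
$$D_z=1\{\beta(V)\cdot\varphi(z)>0\}\qquad\text{for all }z\in\mathcal Z.\tag{3}$$

*(iii) Conversely, if responsive types satisfy (3) with $\varphi=(1,\psi)$, where $\psi$ is a homeomorphism onto a convex set, then Condition 2 holds.*

### 3.3 The Role of the Dimension

With a single instrument, Condition 2 says that each individual's choice is monotone in $z$, so the linear representation is immediate. The next result shows that dimension two is different.

**Proposition 1.** *Let $\mathcal Z=\mathcal V=\mathbb R^2$, let Assumption 1 hold, and let*
$$\nu(z,v)=z_2-v_2-\exp\{(z_1-v_1)^2\}.$$
*Then Assumption 2 and Condition 2 hold, and $K=2$. However, (2) fails for every index on every open set.*

Thus $K\ge3$ cannot be weakened to $K\ge2$. The regularity conditions also matter. Consider the hurdle model $D_z=1\{V_j<z_j\text{ for all }j\}$ on a rectangle. The path that descends from $z$ to the coordinatewise minimum of $z$ and $z'$ and then rises to $z'$ is monotone. The indifference surfaces have corners, so no smooth change of coordinates makes them flat.

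## 4 Identification Analysis

Under uniformity, the distribution of $(D,Z)$ reveals $\rho$. Without uniformity it does not. We therefore suppose that a second choice is recorded, such as a stated choice under another offer or the decision of a second examiner.

**Assumption 3.**

(i) We observe $(Y,D,Z,D',Z')$, where $D'=D_{Z'}$. The pair $(Z,Z')$ is independent of $(Y_0,Y_1,V)$. It has a density that is positive on a neighborhood of the diagonal of $\mathcal Z\times\mathcal Z$.

(ii) $\partial\nu/\partial z_J>0$ whenever $\nu=0$.

(iii) $\mathbb E[\sigma(S_V\cap C)]<\infty$ for every compact $C\subset\mathcal Z$, where $\sigma$ denotes surface measure.

Part (i) requires the same type to govern both choices. No second outcome is needed, and $Z'$ may always be close to $Z$. If the density is positive everywhere, then Lemma 1 shows that the data determine whether Condition 2 holds. Part (ii) says that one instrument, such as a subsidy, encourages everyone. Part (iii) is an integrability condition.

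For a bounded measurable $h\ge0$ and $d\in\{0,1\}$, let
$$\rho_{h,d}(z,z')=\mathbb E\big[h(Y_d)1\{D_z\ne D_{z'}\}\big].$$
This continuous function is identified near the diagonal. It equals
$$\mathbb E\big[h(Y)1\{D=d,\,D'=1-d\}\mid Z=z,Z'=z'\big]$$
plus the same expression with $z$ and $z'$ exchanged. Define a measure $\Lambda_{h,d}$ on pairs $(z,n)$ by
$$\int F\,d\Lambda_{h,d}=\mathbb E\Big[h(Y_d)\int_{S_V}F(z,n(z,V))\,d\sigma(z)\Big].$$
Appendix C shows that, for every unit vector $x$ and every continuous $\chi\geq0$ with compact support in $\mathcal Z$,
$$\lim_{t\downarrow0}\frac1t\int\chi(z)\,\rho_{h,d}(z,z+tx)\,dz=\int\chi(z)\,|n\cdot x|\,d\Lambda_{h,d}(z,n).\tag{4}$$

Eq. (4) is a multidimensional version of local instrumental variables. Varying $x$ separates the marginal individuals according to their rates of substitution. Monotonicity then tells us which marginal individuals at different values of $z$ are the same people.

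**Theorem 3.** *Consider all models that satisfy Assumptions 1–3, Condition 2, and $K\ge\min\{J,3\}$. The function $\nu$, the number $M$, and the distribution of $(Y_0,Y_1,V)$ are unknown. The distribution of the observables determines:*

*(i) for each $d$, the joint distribution of $(Y_d,T)$ on the event that $V$ is responsive;*

*(ii) the shares $\pi_A$ and $\pi_N$ of always-takers and never-takers, the distribution of $Y_1$ among the former, and the distribution of $Y_0$ among the latter.*

In particular, the MTE is point identified for responsive individuals. The theorem includes the case $J=K=2$, where no linear representation need exist.

Let $a=\pi_A\,\omega_0(T\equiv1)$ and $b=\pi_N\,\omega_1(T\equiv0)$, and define
$$\theta_0=\mathbb E\big[\omega_0(T)Y_0\,1\{T\not\equiv1\}+\omega_1(T)Y_1\,1\{T\not\equiv0\}\big].$$

**Corollary 1.** *Under the conditions of Theorem 3, $\theta_0$, $a$, and $b$ are point identified. The sharp identified set for the parameter in (1) is*
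$$\{\theta_0+ay+by':\ y,y'\in[y^L,y^U]\}.$$
*For the ATE, this interval has length $(y^U-y^L)(\pi_A+\pi_N)$.*

## 5 Illustrations

Both examples allow any $J\ge3$. In both, $Y_0$ and $Y_1$ are independent fair binary variables that are also independent of $V$, and $(Z,Z')$ has a positive density.

**Point Identification with an Almost Constant Propensity Score.** Let $\mathcal Z=(-1,1)^J$ and $0<\varepsilon<1$, and let
$$\nu(z,v)=v_1z_1+\dots+v_{J-1}z_{J-1}+\varepsilon z_J-v_J.$$
Let $V$ be uniform on $\{v:1<|v_1|<2,\ |v_j|<1\text{ for }j\ge2\}$. The conditions of Theorem 3 hold with $K=J$. Every type is indifferent at $z=(v_J/v_1,0,\dots,0)$, so Corollary 1 point identifies the ATE.

The variable $V_J-\sum_{j<J}V_jz_j$ is symmetric and has density at most $1/2$. Hence $|p(z)-1/2|\le\varepsilon/2$. A threshold-crossing model generates the same distribution of $(Y,D,Z)$, with shares of always-takers and never-takers each at least $(1-\varepsilon)/2$. Any bounds that use only $(Y,D,Z)$ and allow threshold crossing therefore have length at least $1-\varepsilon$. This includes the bounds of Ura and Zhang (2024).

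**The Second Choice Cannot Be Dropped.** Let $z=(x,z_J)\in\mathbb R^J$ and let $V$ be standard normal. For $s>0$, let
$$\nu(z,v)=z_J\sqrt{\frac{1+s^2|x|^2}{1+|x|^2}}+s\,v_{-J}\cdot x-v_J.$$
Each of these models is linear after a change of coordinates and satisfies the conditions of Theorem 3. Each has $p(z)=\Phi\big(z_J/\sqrt{1+|x|^2}\big)$, where $\Phi$ is the standard normal distribution function. They therefore generate the same distribution of $(Y,D,Z)$. However,
$$\rho\big((x,0),(-x,0)\big)=\frac2\pi\arctan(s|x|).$$
For $x\ne0$, this takes every value in $(0,1)$ as $s$ varies. One choice per individual does not identify the distribution of $T$.

## 6 Conclusion

Classical monotonicity combines a restriction on each individual with a restriction across individuals. This paper shows that, in smooth models with at least three dimensions of heterogeneity, the individual restriction alone produces a latent index. The resulting model is the linear random coefficient model in suitably transformed instruments. With a second observed choice and one signed instrument, monotonicity also identifies marginal treatment effects and gives sharp bounds on PRTEs.

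Two questions remain open. We have not classified the monotone models with $K=2$, and Theorem 3 does not cover $K=2<J$. We have also not studied estimation based on Eq. (4).

# Supplemental Appendix

Appendix A constructs the index. Appendix B proves the results of Section 3, and Appendix C proves those of Section 4. Assumptions 1 and 2 are maintained throughout. We write $\mathrm d^kf$ for the $k$-th derivative of a map $f$.

## A Construction of the Index

### A.1 Monotone Paths

**Lemma 2.** *Let $\gamma$ be a monotone path from $z$ to $z'$.*

*(i) If $\nu(z,v)$ and $\nu(z',v)$ have the same strict sign, then $\nu(\gamma(t),v)$ has that sign for all $t$.*

*(ii) If $z,z'\in S_v$ and $\nu_v(z,v)$ is not a negative multiple of $\nu_v(z',v)$, then $\gamma$ lies in $S_v$.*

*Proof.* (i) Suppose that both values are positive and $\nu(\gamma(t),v)\le0$. Since $\nu_v\ne0$ wherever $\nu=0$, there is a nonempty open set of types near $v$ whose net utility is positive at $z$ and $z'$ and negative at $\gamma(t)$. This set has positive probability, which contradicts monotonicity. The negative case is symmetric.

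(ii) There is a vector $e$ that has a positive inner product with both gradients. For small $s>0$, part (i) gives $\nu(\gamma(t),v-se)<0<\nu(\gamma(t),v+se)$. Let $s\to0$. ∎

**Lemma 3.** *Under Condition 1, every neighborhood $B$ of a point $z_0$ contains an open ball $N$ around $z_0$ in which any two points are joined by a monotone path in $B$.*

*Proof.* By Assumption 2(ii), there are $v_1,\dots,v_J\in H_{z_0}$ with linearly independent gradients $\nu_z(z_0,v_i)$. For $z\ne z_0$ near $z_0$, some $\nu(z,v_i)$ is therefore nonzero. Perturbing $v_i$ gives an open set of types who choose differently at $z_0$ and $z$. Thus $\rho(z_0,z)>0$.

Take a small closed ball in $B$ around $z_0$, and let $\delta>0$ be the minimum of $\rho(z_0,\cdot)$ on its boundary. Choose $N$ inside this ball and inside the neighborhood of Condition 1, with $\rho(z_0,\cdot)<\delta/3$ on $N$. If a monotone path $\gamma$ joins $z,z'\in N$, then Lemma 1 gives
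$$\rho(z_0,\gamma(t))\le\rho(z_0,z)+\rho(z,z')<\delta.$$
Hence the path never reaches the boundary. ∎

### A.2 Marginal Types in General Position

Fix $z$. For $v\in H_z$, write
$$\xi(v)=\nu_z(z,v),\qquad Q_v(x)=x\cdot\nu_{zz}(z,v)x.$$
Let $L_v\subseteq\mathbb R^J$ be the span of $\xi(v)$ and of the derivatives of $\xi$ along $H_z$ at $v$. The tangent space of $H_z$ is the kernel of $\nu_v$. Therefore
$$\dim L_v=\operatorname{rank}\frac{\partial(\nu,n)}{\partial v}(z,v)\ge K.$$

We say that $v_1,\dots,v_{J-j}\in H_z$ *pin* a $j$-dimensional subspace $\Pi$ if the vectors $\xi(v_i)$ form a basis of $\Pi^\perp$ and $L_{v_i}+\Pi^\perp=\mathbb R^J$ for each $i$. The second requirement says that the map $u\mapsto\xi(u)|_\Pi$, from $H_z$ to the linear functionals on $\Pi$, is a submersion at $v_i$.

**Lemma 4.** *Let $1\le j\le K-1$.*

*(i) The tuples that pin a $j$-dimensional subspace form an open dense subset of $H_z^{J-j}$.*

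*(ii) If a tuple pins $\Pi$, then every $\Pi'$ near $\Pi$ is pinned by a nearby tuple that depends smoothly on $\Pi'$.*

*Proof.* (i) The definition consists of finitely many maximal-rank conditions, each of which is open. It suffices to show that each is dense. By Assumption 2(ii), an arbitrarily small change in $v\in H_z$ moves $\xi(v)$ out of any given proper subspace. Perturbing the types one at a time therefore makes their gradients independent.

For the $i$-th spanning condition, hold $v_i$ fixed. We have $\dim L_{v_i}\ge j+1$, and there are $J-j-1$ other types. Perturb them one at a time so that each gradient enlarges the span, until the span is $\mathbb R^J$.

(ii) Apply the implicit function theorem to the equation $\xi(u)|_{\Pi'}=0$ at each $v_i$. The rank conditions persist by openness. ∎

**Lemma 5.** *Suppose Condition 1 holds, and let $v_1,\dots,v_{J-1}$ pin the line $\mathbb Rx$. Let $a\in\mathbb R^J$ satisfy $Q_{v_i}(x)=\xi(v_i)\cdot a$ for every $i$. Then*
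$$Q_v(x)=\xi(v)\cdot a$$
*for every $v\in H_z$ with $\xi(v)\cdot x=0$ and $x\notin L_v^\perp$.*

*Proof.* Near $z$, the set $\bigcap_iS_{v_i}$ is an embedded curve $c(t)$ with $c(0)=z$ and $c'(0)=x$. Differentiating $\nu(c(t),v_i)=0$ twice gives $Q_{v_i}(x)+\xi(v_i)\cdot c''(0)=0$. Hence $a+c''(0)\in\mathbb Rx$.

For $u\in H_z$, the function $\nu(c(s),u)/s$ extends smoothly to $s=0$, where it equals $\xi(u)\cdot x$. Its derivative along $H_z$ at $(s,u)=(0,v)$ is nonzero because $x\notin L_v^\perp$. The implicit function theorem gives types $u(s)\to v$ who are indifferent at both $z$ and $c(s)$.

Fix a small $s\neq0$ and a monotone path from $z$ to $c(s)$. For each of the types $v_1,\dots,v_{J-1},u(s)$, the gradients $\nu_v$ at the two endpoints have a positive inner product, by continuity. By Lemma 2(ii), the path lies in the indifference sets of all these types.

Stop the path when it first reaches the boundary of a small ball around $z$ that excludes $c(s)$. Its image is then a connected subset of the curve $c$ that contains $z$ and another point. Thus $t\mapsto\nu(c(t),u(s))$ vanishes on a nondegenerate interval containing $0$. Its second derivative at $0$ is zero:
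$$Q_{u(s)}(x)+\xi(u(s))\cdot c''(0)=0.$$
Let $s\to0$ and use $\xi(v)\cdot x=0$. ∎

### A.3 A Common Connection

We will use the following fact twice.

> **(F)** If a homogeneous quadratic vector field $\Delta$ on $\mathbb R^J$ has zero divergence and $\Delta(x)\in\mathbb Rx$ for all $x$, then $\Delta=0$.

Indeed, away from the origin $\Delta(x)=\lambda(x)x$, where $\lambda$ is smooth and homogeneous of degree one. Euler's identity gives $\operatorname{div}\Delta=(J+1)\lambda$.

A symmetric bilinear map $\Gamma:\mathbb R^J\times\mathbb R^J\to\mathbb R^J$ is *trace-free* if $\sum_k\Gamma^k_{kj}=0$ for all $j$. Equivalently, $x\mapsto\Gamma(x,x)$ has zero divergence.

**Lemma 6.** *Suppose Condition 1 holds and $K\ge3$. For each $z$ there is a unique trace-free symmetric bilinear map $\Gamma_z$ such that*
$$Q_v(x)=\xi(v)\cdot\Gamma_z(x,x)\qquad\text{for all }x\perp\xi(v)\tag{5}$$
*holds for every $v\in H_z$. The map $\Gamma_z$ is smooth in $z$.*

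*Proof.* **Step 1: uniqueness.** Suppose that two trace-free maps satisfy (5) for all $v$ in some nonempty open set $O\subseteq H_z$. Let $\Delta(x)$ be the difference of their values at $(x,x)$. By Lemma 4, an open set of lines is pinned by types in $O$. On these lines, $\Delta(x)\in\mathbb Rx$. The polynomial identity $\Delta(x)\wedge x=0$ then holds for all $x$, and (F) gives $\Delta=0$.

**Step 2: a restriction on third derivatives.** Since $K\ge3$, Lemma 4 applies with $j=1$ and $j=2$. Thus the tuples $(v_1,\dots,v_{J-1})$ that pin a line, and whose first $J-2$ entries pin a plane, are open and dense. Fix such a tuple. The plane contains the line. Choose orthonormal coordinates in which the line is spanned by $(1,0)$ and the plane by $(1,0)$ and $(0,q_0)$, where $q_0\in\mathbb R^{J-1}$.

For $p$ in a small ball around $0\in\mathbb R^{J-1}$, the line through $(1,p)$ is pinned by types that depend smoothly on $p$. The vector $a$ in Lemma 5 can be chosen uniquely in the form $(0,f(p))$, and $f$ is smooth. Lemma 5 gives
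$$Q_v((1,p))=\xi(v)\cdot(0,f(p))\qquad\text{whenever }v\in H_z\text{ and }\xi(v)\cdot(1,p)=0.\tag{6}$$
The proviso $(1,p)\notin L_v^\perp$ has been removed by continuity in $p$, since $L_v^\perp$ is a proper subspace of $\xi(v)^\perp$.

For $(p,q)$ near $(0,q_0)$, the plane $\Pi$ spanned by $(1,p)$ and $(0,q)$ is pinned. If $u$ is one of the types that pin it, then (6) shows that $\xi(u)\cdot(0,f(p+tq))$ is a polynomial of degree at most two in $t$. Hence $(0,\mathrm d^3f(p)[q,q,q])$ is orthogonal to each such $\xi(u)$, and so lies in $\Pi$. Its first coordinate is zero, so
$$\mathrm d^3f(p)[q,q,q]\wedge q=0.\tag{7}$$
This identity is polynomial in $q$. It therefore holds for all $q$ and all $p$ near $0$.

**Step 3: existence near the chosen types.** Differentiating (7) with respect to $p$ in a direction $r$ gives $\mathrm d^4f[r,q,q,q]\wedge q=0$. In particular, $\mathrm d^4f[q,q,q,q]\wedge q=0$. Differentiating the latter with respect to $q$ in the direction $r$ gives
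$$4\,\mathrm d^4f[r,q,q,q]\wedge q+\mathrm d^4f[q,q,q,q]\wedge r=0.$$
Thus $\mathrm d^4f[q,q,q,q]\wedge r=0$ for all $r$. Since $J-1\ge2$, we obtain $\mathrm d^4f=0$.

So $f$ is a polynomial of degree at most three near $0$. By (7), its homogeneous cubic part $f_3$ satisfies $p_1f_{3,k}(p)=p_kf_{3,1}(p)$ for all $k$. Hence $p_1$ divides $f_{3,1}$, and $f_3(p)=\mu(p)p$ for a quadratic form $\mu$. It follows that
$$(0,f(p))-\mu(p)(1,p)$$
has degree at most two. It therefore equals $\Gamma((1,p),(1,p))$ for a symmetric bilinear map $\Gamma$. We make $\Gamma$ trace-free by subtracting from $\Gamma(x,x)$ a suitable linear function of $x$ times $x$.

Multiples of $x$ do not affect the inner product with $\xi(v)$ when $x\perp\xi(v)$. Suppose that $\xi(v)^\perp$ contains some $(1,p)$ with $p$ near $0$. By (6), the identity in (5) holds on an open subset of $\xi(v)^\perp$, and hence on all of it. In particular, (5) holds for all $v$ near $v_1$ and all $v$ near $v_2$.

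**Step 4: extension to all marginal types.** Let $O_1$ be a nonempty open set of types on which $\Gamma$ satisfies (5), and let $O_2\subseteq H_z$ be any nonempty open set. Repeat Steps 2 and 3 with a tuple whose first entry is in $O_1$ and whose second entry is in $O_2$. By Step 1, the resulting map equals $\Gamma$. So $\Gamma$ satisfies (5) at some point of $O_2$. It thus satisfies (5) on a dense subset of $H_z$, and by continuity on all of $H_z$.

**Step 5: smoothness.** Eq. (5) is a system of linear equations in $\Gamma_z$, indexed by pairs $(v,x)$. By uniqueness, finitely many of them form a nonsingular square system on the space of trace-free maps. Assumption 2(i) lets us continue each selected pair smoothly in $z$, keeping $\nu(z,v)=0$ and $\nu_z(z,v)\cdot x=0$. Cramer's rule shows that $\Gamma_z$ is smooth. ∎

### A.4 Flatness

**Lemma 7.** *Suppose Condition 1 holds and $K\ge3$. There is an index $\varphi$ with the following property. For $z\in S_v$, let $\beta(z,v)$ be the unique unit vector $\beta$ such that $\beta\cdot\varphi$ vanishes at $z$ and has gradient there equal to a positive multiple of $\nu_z(z,v)$. Then $\beta(\cdot,v)$ is constant on each connected component of $S_v$, and that component is a connected component of $\{\beta\cdot\varphi=0\}$.*

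*Proof.* **Step 1: the curvature.** Let $\nabla$ be the torsion-free connection on $\mathcal Z$ with Christoffel symbols $\Gamma_z$. Let $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ be its curvature.

Eq. (5) says that the covariant Hessian of $\nu(\cdot,v)$ vanishes on the tangent spaces of $S_v$. Hence $\nabla_xy$ is tangent to $S_v$ whenever the vector fields $x$ and $y$ are, and the same is true of $R(x,y)y$. If $x$ and $y$ span a pinned plane, this gives
$$R(x,y)y\in\operatorname{span}\{x,y\}.\tag{8}$$
By Lemma 4, such pairs form a nonempty open set. The polynomial identity $R(x,y)y\wedge x\wedge y=0$ then gives (8) for all pairs.

Define
$$G(y,r)=\frac{\operatorname{tr}\{x\mapsto R(x,y)r\}}{J-1},\qquad W(x,y)r=R(x,y)r-G(y,r)x+G(x,r)y.$$
Since $\Gamma$ is trace-free, each operator $R(x,y)$ has trace zero. Taking the trace of the first Bianchi identity shows that $G$ is symmetric. Consequently $W$ is antisymmetric in $(x,y)$, satisfies the first Bianchi identity, and has zero trace in each of its three arguments.

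Fix $y\ne0$. The map $x\mapsto W(x,y)y$ annihilates $y$, so it induces a map on $\mathbb R^J/\mathbb Ry$ with trace zero. By (8), every nonzero vector is an eigenvector of the induced map. That map is therefore a multiple of the identity, and hence zero. Thus $W(x,y)y\in\mathbb Ry$.

For fixed $x$, the quadratic field $y\mapsto W(x,y)y$ has zero divergence, so it vanishes by (F). Then $W$ is alternating in all three arguments, and the Bianchi identity gives $3W=0$. We have shown that
$$R(x,y)r=G(y,r)x-G(x,r)y.\tag{9}$$
Insert (9) in the second Bianchi identity for three linearly independent vectors $x,y,e$. The coefficient of $e$ gives
$$(\nabla_xG)(y,r)=(\nabla_yG)(x,r).\tag{10}$$

**Step 2: the index.** Consider the following linear system for a real function $g$:
$$\partial_i\partial_jg=\sum_k\Gamma^k_{ij}\,\partial_kg-G_{ij}\,g.\tag{11}$$
With $\alpha=\mathrm dg$, this is the first-order system $\mathrm dg=\alpha$, $\nabla\alpha=-gG$. Its integrability conditions are the symmetry of $G$ and
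$$\alpha\big(R(x,y)r\big)=\alpha\big(G(y,r)x-G(x,r)y\big)+g\big[(\nabla_xG)(y,r)-(\nabla_yG)(x,r)\big]$$
for all values of $(g,\alpha)$. They hold by (9) and (10).

The system is linear and $\mathcal Z$ is simply connected. The Frobenius theorem therefore gives a unique solution on $\mathcal Z$ for any prescribed value and gradient at any point. Let the components of $\varphi$ be a basis of the $(J+1)$-dimensional solution space. Then $\varphi$ is an index.

**Step 3: the indifference sets.** Fix $z\in S_v$ and let $g=\beta(z,v)\cdot\varphi$. By Step 1, $\nabla$ restricts to a connection on $S_v$. The geodesics of the restricted connection that start at $z$ are geodesics of $\nabla$, and they cover a neighborhood of $z$ in $S_v$. Along such a geodesic $c$, Eq. (11) gives
$$(g\circ c)''=-G(c',c')\,(g\circ c),$$
with zero initial value and derivative. Thus $g$ vanishes on $S_v$ near $z$.

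Both $S_v$ and $\{g=0\}$ are smooth hypersurfaces, so they coincide near $z$. It follows that $\beta(\cdot,v)$ is locally constant on $S_v$. Each component of $S_v$ is then both open and closed in the corresponding set $\{\beta\cdot\varphi=0\}$. ∎

## B Proofs for Section 3

**Proof of Theorem 1.** Suppose (b) holds. Near a given point we may take $\varphi=(1,\psi)$, where $\psi$ is a diffeomorphism onto a ball. An affine function is monotone along a segment. The preimages under $\psi$ of segments are therefore monotone paths, which proves (a).

Suppose (a) holds, and take $\varphi$ from Lemma 7. Fix $z_0$. On a neighborhood $B$ of $z_0$, normalize $\varphi$ to $(1,\psi)$ with $\psi$ a diffeomorphism onto a ball. Take $N$ from Lemma 3. If $S_v$ does not meet $N$, then $\nu(\cdot,v)$ has constant sign on $N$, and we set $\beta_N(v)=\pm(1,0,\dots,0)$.

Otherwise take $z_1\in S_v\cap N$ and let $\beta=\beta(z_1,v)$. The set $\{\beta\cdot\varphi=0\}\cap B$ is connected, so it lies in $S_v$ by Lemma 7. Suppose that some $z\in N$ has $\beta\cdot\varphi(z)>0$ and $\nu(z,v)\le0$. After moving $z$ slightly, we may assume $\nu(z,v)<0$. Choose $z_2\in N$ near $z_1$ at which both functions are negative. A monotone path in $B$ from $z_2$ to $z$ must cross $\{\beta\cdot\varphi=0\}$, where $\nu(\cdot,v)=0$. This contradicts Lemma 2(i). The case $\beta\cdot\varphi(z)<0$ is symmetric.

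Thus (2) holds with $\beta_N(v)=\beta$. This unit vector is determined by (2), so it does not depend on $z_1$. It is continuous on the open set of types for which $S_v$ meets $N$. Hence $\beta_N$ is measurable.

For uniqueness, let $\tilde\varphi$ be another index satisfying (b). Multiply it by a positive function so that $|\det(\tilde\varphi,\partial_1\tilde\varphi,\dots,\partial_J\tilde\varphi)|=1$. Expanding its second derivatives in this basis shows that it solves a system of the form (11), with coefficients $\tilde\Gamma$ and $\tilde G$. Differentiating the determinant shows that $\tilde\Gamma$ is trace-free.

Near a point of $S_v$, the function $\nu(\cdot,v)$ is a nonvanishing smooth multiple of a linear combination of the components of $\tilde\varphi$. Hence $\tilde\Gamma$ satisfies (5), and $\tilde\Gamma=\Gamma$ by Lemma 6. The integrability conditions give (9) with $\tilde G$ in place of $G$, so $\tilde G=G$. Thus $\tilde\varphi$ is another basis of solutions to (11). ∎

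The next lemma does not restrict $K$.

**Lemma 8.** *Under Condition 2, the sets $\{\nu(\cdot,v)>0\}$, $\{\nu(\cdot,v)<0\}$, and $S_v$ are connected for every responsive $v$.*

*Proof.* The first two sets are connected by Lemma 2(i). Since $\nu_z\ne0$ on $S_v$, their closures in $\mathcal Z$ cover $\mathcal Z$ and intersect in $S_v$. An open convex set is homeomorphic to $\mathbb R^J$ and hence unicoherent: if it is the union of two closed connected sets, their intersection is connected. ∎

**Proof of Theorem 2.** Part (i) follows from Lemmas 7 and 8. Part (iii) follows by taking preimages of segments.

For part (ii), note that the responsive types form an open set. The vector $\beta(v)$ is smooth on this set, because a point of $S_v$ can locally be chosen smoothly in $v$. The function $\beta(v)\cdot\varphi(z)$ vanishes on the hypersurface $\{\nu=0\}$, so its gradient there is proportional to that of $\nu$. The derivatives in $z$ show that the factor is positive. Thus, for $z\in S_u$ and $e\in\mathbb R^M$,
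$$\nu_v(z,u)\cdot e=\lambda(z,u)\,\big(\mathrm d\beta(u)e\big)\cdot\varphi(z),\qquad\lambda(z,u)>0.\tag{12}$$

Fix a responsive $v$ and $z\notin S_v$. Take $z'$ and $u_1,\dots,u_{J-1}$ from Condition 3, and let $\gamma$ be a monotone path from $z'$ to $z$. By Lemma 2(ii), $\gamma$ lies in every $S_{u_i}$. The vectors $\beta(u_i)$ are linearly independent by Condition 3(i), so $\varphi(\gamma(t))$ stays in a fixed two-dimensional subspace. By (12) and Condition 3(ii), $\varphi(z')$ and $\varphi(z)$ are linearly independent. We can therefore write
$$\varphi(\gamma(t))=a(t)\varphi(z')+b(t)\varphi(z).$$

We claim that $b(t)\ge0$. By (12) and Condition 3(ii), for any $\epsilon>0$ there is a vector $e$ with
$$\big(\mathrm d\beta(u_1)e\big)\cdot\varphi(z)=1,\qquad\big(\mathrm d\beta(u_1)e\big)\cdot\varphi(z')=\epsilon.$$
If $b(t)<0$, choose $\epsilon$ so that $a(t)\epsilon+b(t)<0$. By (12), for small $s>0$ the type $u_1+se$ has positive net utility at $z$ and $z'$ and negative net utility at $\gamma(t)$. This contradicts Lemma 2(i).

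Let $t^*<1$ be the last time at which $\gamma$ is in $S_v$. For $t$ slightly above $t^*$, part (i) and $\beta(v)\cdot\varphi(z')=0$ give
$$\operatorname{sign}\nu(z,v)=\operatorname{sign}\nu(\gamma(t),v)=\operatorname{sign}\big(b(t)\,\beta(v)\cdot\varphi(z)\big).$$
The left side is nonzero and $b(t)\ge0$, so $\nu(z,v)$ and $\beta(v)\cdot\varphi(z)$ have the same sign. On $S_v$ both vanish. This proves (3). ∎

**Verification of Condition 3 in the linear model.** Let $\nu$ be affine in $z\in\mathbb R^J$, and let $K\geq2$. Fix a responsive $v$ and $z\notin S_v$. By Lemma 4, some pinned line $\mathbb Rx$ at $z$ is not parallel to the hyperplane $S_v$. Let $u_1,\dots,u_{J-1}$ pin it, and let $z'=z+tx\in S_v$, where $t\ne0$. Each $u_i$ is indifferent at $z'$, and
$$\nu_v(z',u_i)=\nu_v(z,u_i)+t\,\partial_v(\nu_z\cdot x)(z,u_i).$$
By the definition of pinning, the last term does not vanish on the tangent space of $H_z$. It is therefore not proportional to $\nu_v(z,u_i)$. ∎

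**Proof of Proposition 1.** Let $g(r)=\exp(r^2)$. We have $\nu_z=(-g'(z_1-v_1),1)$ and $g''>0$, which gives Assumption 2 and $K=2$.

If $z_1=z_1'$, the vertical segment from $z$ to $z'$ is monotone. Otherwise $u_1\mapsto g(z_1-u_1)-g(z_1'-u_1)$ maps $\mathbb R$ onto $\mathbb R$, so some type $u$ is indifferent at both points. Parametrize $S_u$ by its first coordinate $s$. Along this curve, the net utility of type $v$ is
$$u_2-v_2+g(s-u_1)-g(s-v_1).$$
This is monotone in $s$ because $g$ is convex. Condition 2 follows.

Suppose that (2) holds near $z$. Along any indifference curve $s\mapsto(s,y(s))$ through $z$, the vector $\varphi$ stays in a two-dimensional subspace. The determinant of $\varphi$ and its first two derivatives along the curve is therefore zero. By the chain rule, this determinant at $z$ equals $y''\det(\varphi,\partial_1\varphi,\partial_2\varphi)$ plus a polynomial in $y'$ whose coefficients depend only on $z$. Hence $g''(r)$ is a polynomial in $g'(r)$ for all real $r$. This is impossible, since $g''/g'\to\infty$ and $g''/(g')^2\to0$ as $r\to\infty$. ∎

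## C Proofs for Section 4

**Proof of Eq. (4).** Let $C\subset\mathcal Z$ be a compact neighborhood of the support of $\chi$. For a fixed type $v$, let
$$I_t(v)=\frac1t\int\chi(z)\,|D_{z+tx}-D_z|\,dz.$$
Apply the area formula to the projection of $S_v$ along $x$. For Borel $F\ge0$, it gives
$$\int\sum_{z\in\ell\cap S_v}F(z)\,d\ell=\int_{S_v}F\,|n\cdot x|\,d\sigma,$$
where $\ell$ ranges over the lines parallel to $x$. Almost every such line therefore meets $S_v\cap C$ in finitely many points, all transversally.

For small $t$, the contribution of such a line to $I_t(v)$ is at most $\sup\chi$ times the number of these points. It converges to the sum of $\chi$ over them. Hence
$$I_t(v)\to\int_{S_v}\chi\,|n\cdot x|\,d\sigma,\qquad I_t(v)\le(\sup\chi)\,\sigma(S_v\cap C).$$
Multiply by $h(Y_d)$ and take expectations. Assumption 3(iii) justifies dominated convergence. ∎

**Proof of Theorem 3.** Take two models in the class that generate the same distribution of the observables.

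**Step 1: the measures $\Lambda_{h,d}$ agree.** A finite even signed measure $\mu$ on the unit sphere is determined by the function $x\mapsto\int|n\cdot x|\,d\mu(n)$ (Schneider, 2014, Section 3.5). By Assumption 3(ii), all normals lie in the open hemisphere $\{n_J>0\}$, and a measure on this hemisphere is determined by its even part. Eq. (4) therefore determines $\int\chi(z)k(n)\,d\Lambda_{h,d}$ for all $\chi$ and all continuous $k$. These integrals determine $\Lambda_{h,d}$.

**Step 2: the pair $(z,n)$ determines the same response function in both models.** Pool the two populations with equal weights. Formally, add irrelevant coordinates and relabel the types so that the two type spaces are disjoint open subsets of one Euclidean space. The pooled model satisfies Assumptions 1 and 2 and has $K\ge\min\{J,3\}$.

Each point lies in a ball $B$ such that the two disagreement rates agree on $B\times B$. By Lemma 3, points near it are joined by paths in $B$ that are monotone for the first model. By Lemma 1, these paths are also monotone for the second. The pooled model therefore satisfies Condition 1.

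Let $v$ and $u$ be pooled types who are marginal at $z$ with the same normal. We claim that $S_v$ and $S_u$ coincide near $z$.

- If $K\ge3$, then $\beta(z,v)=\beta(z,u)$, and the claim follows from Lemma 7.
- If $J=K=2$, each marginal type pins its own tangent line. By Lemma 5, tangent indifference curves have the same curvature. Written as graphs $z_2=y(z_1)$, all indifference curves therefore solve a common equation $y''=F(z,y')$. The map from marginal pairs $(z,v)$ to $(z,y')$ is a submersion, so $F$ is smooth on an open domain. The claim follows from uniqueness for ordinary differential equations.
- If $J=1$, both sets are locally a single point.

The set of points at which $S_v$ and $S_u$ meet with the same normal is thus open and closed in each of them. Both are connected by Lemma 8, so $S_v=S_u$. By the same lemma, each type is treated exactly on the component of $\mathcal Z\setminus S_v$ into which the normal points. Hence there is a single map $\tau$ such that, in both models,
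$$T=\tau(z,n(z,V))\qquad\text{for every }z\in S_V.$$

**Step 3: recovering the distribution.** Let $C$ be an open set with compact closure in $\mathcal Z$. The area $s_C(T)=\sigma(S_V\cap C)$ is a function of $T$. It is finite, and it is positive exactly when $S_V$ meets $C$. For a measurable set $A$ of response functions, let
$$F(z,n)=\frac{1\{\tau(z,n)\in A\}}{s_C(\tau(z,n))}$$
when $z\in C$ and $(z,n)$ is in the domain of $\tau$. Let $F=0$ otherwise.

The domain of $\tau$ is $\sigma$-compact, and the composition of $F$ with the continuous map $(z,v)\mapsto(z,n(z,v))$ is Borel. Hence $F$ is Borel by Suslin's theorem. In either model,
$$\int F\,d\Lambda_{h,d}=\mathbb E\big[h(Y_d)\,1\{T\in A\}\,1\{S_V\cap C\ne\emptyset\}\big].$$
The left side is the same in the two models by Step 1. Letting $C$ increase to $\mathcal Z$ proves part (i).

For part (ii), write
$$\mathbb E[h(Y)D\mid Z=z]=\mathbb E\big[h(Y_1)1\{T\equiv1\}\big]+\mathbb E\big[h(Y_1)D_z1\{V\text{ is responsive}\}\big].$$
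The last term is identified by part (i), so the first term on the right is identified as well. Never-takers are handled in the same way using $h(Y)(1-D)$. ∎

**Proof of Corollary 1.** Theorem 3 identifies $\theta_0$, $a$, and $b$. We have
$$\theta=\theta_0+a\,\mathbb E[Y_0\mid T\equiv1]+b\,\mathbb E[Y_1\mid T\equiv0],$$
where a term is zero if its conditioning event has probability zero. Thus $\theta$ lies in the stated set. Conversely, set $Y_0=y$ for all always-takers and $Y_1=y'$ for all never-takers. This changes no observable and violates no assumption, so every point of the set is attained. ∎
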